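# A short proof of the fusion rules of the Klein four-group orbifold of $L_{\widehat{\mathfrak{sl}}_2}(k,0)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Iqbal and Jiang determining the fusion rules of $L_{\widehat{\mathfrak{sl}}_2}(k,0)^K$, where $K$ is the Klein four-group. The proof covers every level $k\ge1$, and the only fusion rules it takes as input are those of $\widehat{\mathfrak{sl}}_2$. Simple currents reduce the products of different twisted sectors to a single sign, and the lantern relation determines that sign.

## 1. Introduction

Let $V=L_{\widehat{\mathfrak{sl}}_2}(k,0)$ with $k$ a positive integer. Let $K\subset PSL_2(\mathbb C)$ be the Klein four-group, and put $U=V^K$.

**Previous results.** C. Jiang and B. Wang [JWa] classified the simple $U$-modules. Iqbal and Jiang [IJ, Theorems 4.1–4.6] determined their fusion rules for $k\ge3$. For $k=1$ and $k=2$, the algebra $U$ is respectively a lattice orbifold and the tensor cube of the Ising model, so the rules follow from [Ab] and [DMZ]. Affine orbifolds were studied earlier, through their characters, by Kac and Todorov [KT].

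To my knowledge, [IJ] contains the only proof for general $k$. It decomposes the $U$-modules over the tensor product of a lattice orbifold and a parafermion orbifold, using explicit calculations with twisted vertex operators. It then combines three earlier fusion tables case by case: that of the lattice orbifold [Ab], and those of the $\mathbb Z_2$-orbifolds of the affine and parafermion algebras [JW].

**What is new.** The fusion rules are due to Iqbal and Jiang; the proof here is new. It uses none of the three tables, no lattice or parafermion algebra, and no result of [IJ]. It has three main ingredients.

1. A single top-level vector spans the image of an affine intertwining operator (Lemma 1). This gives the basic products with an untwisted factor.
2. Simple currents and associativity determine all products of different twisted sectors up to one sign.
3. Vafa's lantern relation (Lemma 2) expresses that sign through three conformal weights.

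We keep two standard devices used in [JW, IJ], namely Li's $\Delta$-operator and the comparison of quantum dimensions. We also write out the products within one twisted sector, which [IJ] leaves implicit. Section 5 translates our statement into the notation of [IJ].

## 2. Setting

Throughout,
$$\zeta=\sqrt{-1},\qquad \mathbf e(x)=e^{2\pi\zeta x},\qquad \kappa=k/2,\qquad \{r,s,t\}=\{1,2,3\}.$$
Statements that use $\kappa$ as a module index, or involve the modules $X_r$ below, apply only to even $k$.

Put $h_1=h$, $h_2=e+f$ and $h_3=\zeta(e-f)$. The elements $q_r=\exp(\pi\zeta h_r/2)\in SL_2(\mathbb C)$ generate a quaternion group. Its image in $PSL_2(\mathbb C)$ is $K=\{1,\sigma_1,\sigma_2,\sigma_3\}$, where $\sigma_r$ is the image of $q_r$. The character group is $\widehat K=\{1,\epsilon_1,\epsilon_2,\epsilon_3\}$, where $\epsilon_r$ has kernel $\langle\sigma_r\rangle$. The group $K$ acts on $h_r$ by $\epsilon_r$.

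The irreducible $V$-modules are $L_i=L(k,i)$ for $0\le i\le k$. The top level $E_i$ of $L_i$ is the irreducible $\mathfrak{sl}_2$-module of dimension $i+1$, and has conformal weight $\mu_i=\frac{i(i+2)}{4(k+2)}$. The group $SL_2(\mathbb C)$ acts on each $L_i$, and $V$-intertwining operators are equivariant. We write $L_i[r,\xi]$ for the $\xi$-eigenspace of $q_r$ on $L_i$.

### 2.1. Quoted results

**(F1) Affine fusion rules** [FZ]. Put
$$i*j=\{\,l:\ |i-j|\le l\le\min(i+j,\,2k-i-j),\ \ l\equiv i+j \bmod 2\,\}.$$
For $l\in i*j$ there is a $V$-intertwining operator $\mathcal Y_l$ of type $\binom{L_l}{L_i\ L_j}$ whose leading coefficient is a nonzero $\mathfrak{sl}_2$-map $E_i\otimes E_j\to E_l$. The numbers
$$d_i=\frac{S_{i0}}{S_{00}}=\frac{\sin\frac{(i+1)\pi}{k+2}}{\sin\frac{\pi}{k+2}},$$
where $S$ is the affine modular matrix, satisfy $d_id_j=\sum_{l\in i*j}d_l$.

**(F2) Li's operator** [Li]. Put
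$$\Delta_r(z)=z^{h_r(0)/4}\exp\Big(\sum_{n\ge1}\frac{h_r(n)}{-4n}(-z)^{-n}\Big).$$
The irreducible $\sigma_r$-twisted $V$-modules are $M_{r,i}=(L_i,\,Y(\Delta_r(z)\,\cdot\,,z))$ for $0\le i\le k$. The operator $\mathcal Y_l(\Delta_r(z)\,\cdot\,,z)$ is an intertwining operator of type $\binom{M_{r,l}}{L_i\ M_{r,j}}$ for $V^{\langle\sigma_r\rangle}$, and hence for $U$.

**(F3) Regularity** [Mi, CM, Mc, H]. The algebra $U$ is simple, self-dual, rational and $C_2$-cofinite. Its modules form a semisimple ribbon category with twist $\theta=\mathbf e(L(0))$.

**(F4) General orbifold theory** [DRX, §§3–4], [DJX]. Suppose that every irreducible $g$-twisted $V$-module $M\ne V$, for $g\in K$, has positive lowest weight. The stabilizer $K_M$ acts projectively on $M$. Write $M=\bigoplus_\pi\pi\otimes M_\pi$, where $\pi$ runs over the irreducible projective representations with the corresponding cocycle.

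As $M$ runs over representatives of the $K$-orbits, the $M_\pi$ list each simple $U$-module exactly once. We say that $M_\pi$ lies in *sector* $g$. The quantum dimension $d$ of $U$-modules is positive, additive and multiplicative, and
$$d(M_\pi)=[K:K_M]\,\dim\pi\,\lim_{y\to0^+}\frac{\operatorname{ch}M(\zeta y)}{\operatorname{ch}V(\zeta y)}.$$

### 2.2. The simple modules

We recover the list of [JWa], with the data we need. On $M_{r,i}$, the operators $L(0)$ and $h_r(0)$ become
$$L(0)+\tfrac14h_r(0)+\tfrac{k}{16}\qquad\text{and}\qquad h_r(0)+\kappa.$$
Let $v_{r,i}\in E_i$ be a vector of $h_r$-weight $-i$. It generates $L_i$ under the negative modes and the zero mode of a raising operator for $h_r$. All of these raise the new conformal weight. So the top level of $M_{r,i}$ is the line $\mathbb Cv_{r,i}$, of conformal weight
$$\lambda_i=\mu_i-\frac i4+\frac k{16}=\frac{(k-2i)^2+2k}{16(k+2)}>0. \tag{1}$$
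In particular, (F4) applies.

Let $T^+_{r,i}$ and $T^-_{r,i}$ be the parts of $M_{r,i}$ with conformal weights in $\lambda_i+\mathbb Z$ and $\lambda_i+\frac12+\mathbb Z$. We identify the signs $a,b$ with $\pm1$. As subspaces of $L_i$,
$$T^a_{r,i}=L_i[r,a\zeta^{-i}]. \tag{2}$$

The eigenvalue $\kappa-i$ of the new $h_r(0)$ on the top level distinguishes the modules $M_{r,i}$. Conjugating by $\sigma_s$ negates this eigenvalue, and so does taking the contragredient. Both operations therefore send $M_{r,i}$ to $M_{r,k-i}$. Thus the stabilizer of $M_{r,i}$ is $\langle\sigma_r\rangle$ unless $i=\kappa$, and as $U$-modules
$$T^a_{r,i}\cong T^a_{r,k-i}. \tag{3}$$

The stabilizer of $M_{r,\kappa}$ is $K$. Normalize its projective action to fix $v_{r,\kappa}$, which makes it a linear action. Let $X_r^\chi$, for $\chi\in\widehat K$, be the eigenspaces. Since $\sigma_r$ acts on $T^a_{r,\kappa}$ by $a$,
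$$T^a_{r,\kappa}=\bigoplus_{\chi(\sigma_r)=a}X_r^\chi. \tag{4}$$

For even $i$, the action of $SL_2(\mathbb C)$ on $L_i$ gives a linear action of $K$. Let $A_i^\chi$ be its eigenspaces. For odd $i$, the $q_r$ anticommute on $L_i$. Hence $L_i=\mathbb C^2\otimes B_i$, and each $L_i[r,\pm\zeta]$ is a copy of $B_i$.

The Kac–Peterson transformation formula [Ka, Theorem 13.8], with $c$ the central charge, gives
$$\operatorname{ch}M_{r,i}(\tau)=\sum_jS_{ij}\operatorname{tr}_{L_j}\Big(q_r^{-1}\,\mathbf e\big(-(L(0)-c/24)/\tau\big)\Big).$$
The vacuum vector dominates the right side as $\tau=\zeta y\to0$. So the limit in (F4) is $d_i$ for $M_{r,i}$, as it is for $L_i$. By (F4), the simple $U$-modules are the following.

| module | range | sector | $d$ | $\theta$ |
|---|---|---|---|---|
| $A_i^\chi$ | $i$ even | $1$ | $d_i$ | $\mathbf e(\mu_i)$ |
| $B_i$ | $i$ odd | $1$ | $2d_i$ | $\mathbf e(\mu_i)$ |
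| $T^a_{r,i}$ | $i<\kappa$ | $\sigma_r$ | $2d_i$ | $a\,\mathbf e(\lambda_i)$ |
| $X_r^\chi$ | $k$ even | $\sigma_r$ | $d_\kappa$ | $\chi(\sigma_r)\,\mathbf e(\lambda_\kappa)$ |

## 3. The theorem

We work in the fusion ring of $U$. Juxtaposition denotes the fusion product, and $W\le W'$ means that $W$ is a direct summand of $W'$. The symbols $L_i$ and $M_{r,i}=T^+_{r,i}+T^-_{r,i}$ now denote $U$-modules.

We abbreviate
$$\chi=A_0^\chi,\qquad A_i=A_i^1,\qquad X_r=X_r^1,\qquad T_r=T^+_{r,0}.$$
The modules $T^a_{r,i}$ are allowed for all $0\le i\le k$, and are expressed in simple modules by (3) and (4).

An unmarked $\sum$ runs over $l\in i*j$. A primed sum $\sum'$ runs over $l\in i*\kappa$ with $l<\kappa$. Note that $i*\kappa$ is stable under $l\mapsto k-l$, and contains $\kappa$ exactly when $i$ is even. The bracket $[n\text{ even}]$ is $1$ for even $n$ and $0$ for odd $n$.

**Theorem.** *Let $k\ge1$. Every simple $U$-module is self-dual, and the following formulas hold.*

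$$\chi A_i^\psi=A_i^{\chi\psi},\qquad \chi B_i=B_i,\qquad \chi T^a_{r,i}=T_{r,i}^{\chi(\sigma_r)a},\qquad \chi X_r^\psi=X_r^{\chi\psi}. \tag{a}$$

$$A_iA_j=\sum A_l,\qquad A_iB_j=\sum B_l,\qquad B_iB_j=\sum L_l. \tag{b}$$

$$A_iT^a_{r,j}=\sum T_{r,l}^{(-1)^{(l-j)/2}a}. \tag{c}$$

$$A_iX_r=\epsilon_r^{i/2}X_r+{\sum}'\,T_{r,l}^{(-1)^{(l-\kappa)/2}}. \tag{d}$$

$$B_iT^a_{r,j}=\sum M_{r,l},\qquad B_iX_r={\sum}'M_{r,l},\qquad T^a_{r,i}T^b_{s,j}=\sum M_{t,l}. \tag{e}$$

$$T^a_{r,i}X_s={\sum}'M_{t,l}+[i\text{ even}]\sum_{\chi(\sigma_r)=a}X_t^\chi. \tag{f}$$

$$X_rX_s=[\kappa\text{ even}]\,X_t+\sum_{0\le l<\kappa,\ l\text{ even}}T^+_{t,l}. \tag{g}$$

$$\begin{aligned}
T^a_{r,i}T^b_{r,j}&=\sum_{l\in i*j}L_l[r,ab\,\zeta^{j-i}]+\sum_{l\in i*(k-j)}L_l[r,ab\,\zeta^{k-j-i}],\\
T^a_{r,i}X_r&=\sum_{l\in i*\kappa}L_l[r,a\,\zeta^{\kappa-i}],\qquad\quad
X_rX_r=\sum_{0\le l\le k,\ l\text{ even}}\epsilon_r^{l/2}A_l .
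\end{aligned} \tag{h}$$

In (h), the module $L_l[r,\xi]$ is $B_l$ for odd $l$ and $\sum_{\chi(\sigma_r)=\xi}A_l^\chi$ for even $l$. By (a), these formulas give the product of any two simple modules.

## 4. Proof

We repeatedly use the following consequence of semisimplicity and (F4).

> **(P)** If a module $W$ is generated by coefficients of a $U$-intertwining operator defined on $W_1\times W_2$, then $W\le W_1W_2$. If also $d(W)=d(W_1)d(W_2)$, then $W=W_1W_2$.

### Step 1. Simple currents and duality

On every twisted or untwisted $V$-module, the modes of $h_r\in A_0^{\epsilon_r}$ satisfy $[h_r(m),h_r(-m)]=2km$. So they have no common nonzero null vector. They shift characters of the stabilizer by $\epsilon_r$, and they map $B_i$ into $L_i=2B_i$. Since $d(\epsilon_r)=1$, principle (P) gives (a).

The nondegenerate invariant form on $L_i$ is $SL_2(\mathbb C)$-invariant, so $A_i^\chi$ and $B_i$ are self-dual. By §2.2, $M_{r,i}$ is self-dual as a $U$-module. Its summands $T^\pm_{r,i}$, and $X_r$ when $i=\kappa$, are singled out by their conformal weights. They are therefore self-dual, and so is $X_r^\chi=\chi X_r$.

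It follows that $\dim\operatorname{Hom}(W_3,W_1W_2)$ is symmetric in $W_1,W_2,W_3$. We call this *reciprocity*.

### Step 2. Formulas (b), (c) and (d)

Fix $i,j,r$. Put $P=\bigoplus_{l\in i*j}L_l$ and $\mathcal Y=\sum\mathcal Y_l$, and write $\mathcal Y(u,z)=\sum_pu_pz^{-p-1}$.

**Lemma 1.** *For every nonzero $u\in E_i$, the vectors $u_pw$, with $w\in L_j$ and $p$ arbitrary, span $P$.*

*Proof.* Call the span $N(u)$. For $x\in\mathfrak{sl}_2$ we have $[x(n),u_p]=(xu)_{n+p}$. For $n\ll0$ we have $u_{p-n}w=0$, and hence
$$(xu)_pw=-u_{p-n}\,x(n)w\in N(u).$$
Thus $N(xu)\subset N(u)$. As $E_i$ is irreducible, $N(u)$ contains $N(u')$ for all $u'\in E_i$. The commutator formula now shows that $N(u)$ is a $V$-submodule. By (F1) it projects nontrivially to each of the pairwise non-isomorphic modules $L_l$, so it equals $P$. ∎

If $u\in E_i$ has $h_r$-weight $m$, then $\Delta_r(z)u=z^{m/4}u$. So $\mathcal Y(\Delta_r(z)u,z)$ has the same coefficients as $\mathcal Y(u,z)$. For such $u$, Lemma 1 therefore applies to the operator of (F2) as well.

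**Even $i$.** Take $u\ne0$ of $h_r$-weight zero. In the model of $E_i$ by binary forms, $u$ is the $(i/2)$-th power of the quadratic form corresponding to $h_r$. Hence $u\in\epsilon_r^{i/2}A_i$.

The modes of $u$ commute with $q_r$. By Lemma 1, the images of each $q_r$-eigenspace of $L_j$ span the eigenspace of $P$ with the same eigenvalue. For even $j$, the images of $A_j$ likewise span $\bigoplus_l\epsilon_r^{i/2}A_l$. Using (2) in the twisted case, (P) gives
$$\sum\epsilon_r^{i/2}A_l\le\epsilon_r^{i/2}A_iA_j,\qquad \sum B_l\le\epsilon_r^{i/2}A_iB_j,\qquad \sum T_{r,l}^{\zeta^{l-j}a}\le\epsilon_r^{i/2}A_iT^a_{r,j}.$$
In each case the dimensions agree by (F1). Together with (a), this proves (c) and the first two formulas of (b).

Now take $j=\kappa$ and $a=+$ in (c). By (3) and (4),
$$(1+\epsilon_r)A_iX_r=(1+\epsilon_r)X_r+2{\sum}'\,T_{r,l}^{(-1)^{(l-\kappa)/2}}.$$
Since $\epsilon_r$ fixes every $T^\pm_{r,l}$, the product $A_iX_r$ is the primed sum plus one of $X_r$ and $\epsilon_rX_r$.

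To decide which, let $\phi:E_i\otimes E_\kappa\to E_\kappa$ be the leading coefficient of $\mathcal Y_\kappa$. Put $v=v_{r,\kappa}$, and let $v^*\in E_\kappa^*$ be a highest weight vector for $h_r$. The vector $v^*\otimes v$ generates $E_\kappa^*\otimes E_\kappa$, because it is the tensor product of a highest and a lowest weight vector. So its image under the nonzero map $E_\kappa^*\otimes E_\kappa\to E_i^*$ induced by $\phi$ is nonzero. That image has weight zero, so it does not vanish on $u$.

Hence $\phi(u\otimes v)$ is a nonzero multiple of $v\in X_r$. By (F2) and (P), $X_r\le\epsilon_r^{i/2}A_iX_r$. This proves (d).

**Odd $i$.** Any $h_r$-weight vector $u\in E_i$ lies in a copy of $B_i$. Apply Lemma 1 for odd $j$, and its twisted form for $j=0$. With (a), we get
$$\sum L_l\le B_iL_j=2B_iB_j,\qquad M_{r,i}\le B_iM_{r,0}=2B_iT_r.$$
Both left sides are multiplicity-free, so the factors $2$ can be dropped. The dimensions then agree. This completes (b), and shows that $B_iT_r=M_{r,i}$.

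Since $L_i$ is either $\sum_\chi\chi A_i$ or $2B_i$, the formulas proved so far give, for all $i$ and $j$,
$$L_iL_j=4\sum L_l,\qquad L_iT_r=2M_{r,i}. \tag{5}$$

### Step 3. The lantern relation

The following is a form of Vafa's relation [Va]; see also [E].

**Lemma 2.** *Let $W_1,W_2,W_3,W$ be simple, with $W\le W_1W_2W_3$. For $\{m,n,p\}=\{1,2,3\}$, call a simple module $Z$ an $mn$-channel if $Z\le W_mW_n$ and $W\le ZW_p$. Suppose that, for each pair $mn$, all $mn$-channels have the same twist $\theta_{mn}$. Then*
$$\theta_{12}\,\theta_{13}\,\theta_{23}=\theta(W)\,\theta(W_1)\,\theta(W_2)\,\theta(W_3).$$

*Proof.* Write $\theta_m=\theta(W_m)$. By the balancing axiom, the double braiding acts on the $Z$-isotypic part of $W_mW_n$ by $\theta(Z)/(\theta_m\theta_n)$. Let $\beta_1,\beta_2$ be the standard braid generators. Then the pure braids $\beta_1^2$, $\beta_2\beta_1^2\beta_2^{-1}$ and $\beta_2^2$ act on the nonzero space $\operatorname{Hom}(W,W_1W_2W_3)$ by the scalars
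$$\frac{\theta_{12}}{\theta_1\theta_2},\qquad\frac{\theta_{13}}{\theta_1\theta_3},\qquad\frac{\theta_{23}}{\theta_2\theta_3}.$$
Their product is the full twist, which acts by $\theta(W)/(\theta_1\theta_2\theta_3)$, again by balancing. ∎

As a first consequence, **sectors multiply**. By (a) and the table, $\theta(\chi W)=\chi(g)\theta(W)$ for a simple module $W$ in sector $g$. Suppose that $Z\le W_1W_2$, where $Z,W_1,W_2$ are simple and lie in sectors $g,g_1,g_2$. Apply Lemma 2 with $W_3=\chi$ and $W=\chi Z$. The three channels are $Z$, $\chi W_1$ and $\chi W_2$, so $\chi(g_1)\chi(g_2)=\chi(g)$. This holds for all $\chi$, so $g=g_1g_2$.

### Step 4. Formula (e)

The product $T_rT_s$ lies in sector $\sigma_t$. It is fixed by $\epsilon_r$ and $\epsilon_s$, hence by $\widehat K$. It is therefore a sum of $\widehat K$-orbit sums in that sector, and these are the modules $M_{t,l}$ with $l\le\kappa$. Now $d(T_rT_s)=4$, whereas $d(M_{t,l})=4d_l>4$ for $0<l\le\kappa$. Hence $T_rT_s=M_{t,0}$.

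By (5) and associativity,
$$L_iM_{r,j}=\tfrac12L_iL_jT_r=4\sum M_{r,l},$$
$$M_{r,i}M_{s,j}=\tfrac14L_iL_jT_rT_s=\sum L_lM_{t,0}=4\sum M_{t,l}.$$
The three products in (e) are $\widehat K$-invariant by (a). They therefore equal $\frac14L_iM_{r,j}$, $\frac18L_iM_{r,\kappa}$ and $\frac14M_{r,i}M_{s,j}$ respectively. This proves (e).

### Step 5. The remaining sign

Let $k$ be even. By (e), $T_rX_s\le T_rT^+_{s,\kappa}=M_{t,\kappa}$. The product $T_rX_s$ is fixed by $\epsilon_r$ and has dimension $2d_\kappa$. So for some sign $\eta$,
$$T_rX_s=\sum_{\chi(\sigma_r)=\eta}X_t^\chi. \tag{6}$$

*The sign does not depend on $(r,s,t)$.* The elements $h_1,h_2,h_3$ are orthogonal and of equal norm. Their signed permutations of determinant $1$ therefore lie in $SO(\mathfrak{sl}_2)=PSL_2(\mathbb C)$. These normalize $K$, so they act on $U$ and on its fusion ring, and they realize every permutation of the three twisted sectors. They preserve conformal weights, and they preserve the top-level eigenvalue $\kappa-i$ up to sign. So they permute the $T_r$ and the $X_r$ according to their indices. Since $\eta=1$ exactly when $X_t\le T_rX_s$, the claim follows.

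Now apply Lemma 2 to $(W_1,W_2,W_3;W)=(T_1,T_2,X_1;X_2)$. The channels are as follows.

- **12-channel.** We have $T_1T_2=T^+_{3,0}+T^-_{3,0}$. By (6) and (a), $X_2\le T^a_{3,0}X_1$ exactly when $a=\eta$. Thus $W\le W_1W_2W_3$, and $\theta_{12}=\eta\,\mathbf e(\lambda_0)$.
- **13-channel.** A simple module $Z\le T_1X_1$ is untwisted, say $Z\le L_i$. Reciprocity and (5) give $X_1\le ZT_1\le2M_{1,i}$, so $i=\kappa$. Thus $\theta_{13}=\mathbf e(\mu_\kappa)$.
- **23-channel.** Here $Z\le T_2X_1$ and, by reciprocity, $Z\le T_1X_2$. By (6), $Z=X_3^\chi$ with $\chi(\sigma_2)=\chi(\sigma_1)=\eta$. Hence $\chi(\sigma_3)=1$, and $\theta_{23}=\mathbf e(\lambda_\kappa)$.

Lemma 2 gives
$$\eta\,\mathbf e(\lambda_0+\mu_\kappa+\lambda_\kappa)=\mathbf e(2\lambda_0+2\lambda_\kappa).$$
By (1), $\lambda_0+\lambda_\kappa=\mu_\kappa$. Therefore $\eta=1$, that is,
$$T_rX_s=(1+\epsilon_r)X_t. \tag{7}$$

### Step 6. Formulas (f), (g) and (h)

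**Formula (f), even $i$.** By (c), $T^+_{r,i}=\epsilon_s^{i/2}A_iT_r$. Then (d), (e) and (7) give
$$T^+_{r,i}X_s=T_r\Big(X_s+{\sum}'\,T_{s,l}^{(-1)^{(l-\kappa)/2}}\Big)=(1+\epsilon_r)X_t+{\sum}'M_{t,l}.$$
Multiplying by $\epsilon_s$ gives the case $a=-$.

**Formula (f), odd $i$.** By (e),
$$(1+\epsilon_s)\,T^a_{r,i}X_s=T^a_{r,i}T^+_{s,\kappa}=2{\sum}'M_{t,l}.$$
So every simple summand of $T^a_{r,i}X_s$ is some $T^\pm_{t,l}$, and is fixed by $\epsilon_t$. The product is also fixed by $\epsilon_r$, hence by $\epsilon_s=\epsilon_r\epsilon_t$. Dividing by $2$ gives (f).

**Formula (g).** The product $X_rX_s$ lies in sector $\sigma_t$. Let $l<\kappa$. By reciprocity and (f), the multiplicity of $T^a_{t,l}$ in $X_rX_s$ is $1$ if $l$ is even and $a=+$, and is $0$ otherwise. For the other summands, take $i=\kappa$ and $a=+$ in (f):
$$(1+\epsilon_r)X_rX_s={\sum}'M_{t,l}+[\kappa\text{ even}]\,(1+\epsilon_r)X_t.$$
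If $\kappa$ is odd, no $X_t^\chi$ occurs in $X_rX_s$. If $\kappa$ is even, exactly one occurs, with multiplicity one, and $\chi\in\{1,\epsilon_r\}$. Exchanging $r$ and $s$ shows that also $\chi\in\{1,\epsilon_s\}$. So $\chi=1$.

**Formula (h).** These products are untwisted, so it suffices to find the multiplicities of $A_l^\chi$ and $B_l$. By (a), (c) and (e),
$$A_l^\chi T^a_{r,i}=\sum_{m\in l*i}T_{r,m}^{\chi(\sigma_r)\zeta^{m-i}a},\qquad B_lT^a_{r,i}=\sum_{m\in l*i}M_{r,m}.$$
By (3) and (4),
$$\dim\operatorname{Hom}(T^b_{r,j},T^{a}_{r,m})=\delta_{a,b}(\delta_{m,j}+\delta_{m,k-j}),\qquad \dim\operatorname{Hom}(X_r,T^{a}_{r,m})=\delta_{a,+}\,\delta_{m,\kappa}.$$
Since $m\in l*i$ is equivalent to $l\in i*m$, reciprocity gives the first two formulas. Finally, by (d) and (e), $X_r$ occurs once in $A_l^\chi X_r$ if $\chi=\epsilon_r^{l/2}$, does not occur for other $\chi$, and does not occur in $B_lX_r$. Reciprocity gives the third formula. The theorem is proved. ∎

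## 5. Translation into the notation of Iqbal and Jiang

The labels of [IJ] are defined using $\mathfrak{sl}_2$-triples $(h_r,e^{(r)},f^{(r)})$ with $e^{(r)}+f^{(r)}=h_{r'}$, where $r'=2,1,2$ for $r=1,2,3$. Put
$$(\rho_{r,1},\rho_{r,2},\rho_{r,3},\rho_{r,4})=(1,\ \epsilon_r,\ \epsilon_{r'},\ \epsilon_r\epsilon_{r'}).$$
Their modules are then
$$L(k,i)^+=B_i\quad(i\text{ odd}),\qquad L(k,i)^{\sigma_r,j}=\rho_{r,j}\,\rho_{r,4}^{\,i/2}A_i\quad(i\text{ even}),$$
$$\overline{L(k,i)}^{\sigma_r,\pm}=T^\pm_{r,i},\qquad \overline{L(k,\tfrac k2)}^{\sigma_r,j}=\rho_{r,j}X_r,$$
and $L(k,i)^j$ means $L(k,i)^{\sigma_1,j}$.

Only the second identification needs a calculation. Let $w_0\in E_i$ be a highest weight vector for the $r$-th triple, and put $w_m=(f^{(r)})^mw_0/m!$. For even $i$,
$$q_rw_m=(-1)^{i/2+m}w_m,\qquad q_{r'}w_m=(-1)^{i/2}w_{i-m}.$$
For $i\ge4$, the modules $L(k,i)^{\sigma_r,j}$, $j=1,\dots,4$, are defined by the generators
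$$w_0+w_i,\qquad w_0-w_i,\qquad w_1+w_{i-1},\qquad w_1-w_{i-1}.$$
These have the characters $\rho_{r,j}\rho_{r,4}^{i/2}$. The same holds for the generators $w_0\pm w_2,\ w_1,\ h_r(-1)w_1$ used when $i=2$, and for the generators $\mathbf 1,\ h_r,\ e^{(r)}\pm f^{(r)}$ used when $i=0$.

Substituting these labels and using (a) gives all six theorems of [IJ].

| Theorem of [IJ] | follows from |
|---|---|
| 4.1 | (b) |
| 4.2 | (c) and the first two formulas of (e) |
| 4.3 | (d); the shift $j\mapsto j\pm\bar i$ there is multiplication by $(\rho_{r,4}\epsilon_r)^{i/2}=\rho_{r,3}^{i/2}$ |
| 4.4 | the last formula of (e), and (f) |
| 4.5 and 4.6 | (g), for $\kappa$ odd and even respectively |

In particular, every case of Theorems 4.5 and 4.6 is an instance of
$$X_r^\chi X_s^\psi=[\kappa\text{ even}]\,X_t^{\chi\psi}+\sum_{0\le l<\kappa,\ l\text{ even}}T_{t,l}^{(\chi\psi)(\sigma_t)}.$$

This comparison corrects some misprints in [IJ]. In the summation range of the second formula of Theorem 4.2, $j$ should be $k/2$. In the second and fourth formulas of Theorem 4.4, the first summand is missing its superscript $+$.
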